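\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=220mm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\ft}{{\mathbb F}_2}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\qform}[1]{{\langle{#1}\rangle}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title[Indecomposable quadratic forms of dimension $16$]
{Indecomposable quadratic forms of dimension $16$ in $I^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Pfister and Rost imply that a quadratic form in $I^3$ of
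dimension $8$, $12$ or $14$ is an orthogonal sum of two nonzero forms in
$I^2$. Chernousov and Merkurjev proved that a general form of dimension at
least $15$ with trivial discriminant and Clifford invariant has no proper
even-dimensional subform of trivial discriminant, except possibly for
subforms of dimension $8$ in dimensions $15$ and $16$. We settle these two
cases. For every base field of characteristic different from $2$ and every
$n\geq15$, we give an explicit $n$-dimensional form with trivial invariants
that has no such subform, even after a field extension of odd degree. In
dimension $16$ the proof uses the half-spin representation. This
representation also provides a substitute for the missing decomposition:
after an extension of odd degree, every $16$-dimensional form in $I^3$ is
the transfer of an $8$-dimensional form of trivial discriminant over a
quadratic \'etale algebra.
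\end{abstract}

\maketitle

Over a field of characteristic different from $2$, the quadratic forms that
arise from torsors under the split group $\Spin_n$ are the $n$-dimensional
forms with trivial discriminant and trivial Clifford invariant. For even $n$,
Merkurjev's theorem identifies them with the forms in the third power $I^3$
of the fundamental ideal of the Witt ring. In low dimension, they are built
from smaller pieces. An anisotropic form in $I^3$ of dimension at most $12$
is a multiple of a binary form, by Pfister \cite{Pfister}, and Rost
\cite{Rost} described those of dimension $14$ as transfers from quadratic
\'etale algebras. In each case the form is an orthogonal sum of two nonzero
forms in $I^2$.

In dimensions $12$ and $14$, these results can be read off from a general
vector in a half-spin representation. The spin group has an open orbit in the
corresponding projective space, and the stabilizer of a point in this orbit
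singles out a quadratic extension and a decomposition of the form; see
\cite{Ga}. The same orbit was used by Garibaldi and Qu\'eguiner-Mathieu
\cite{GaQ} for orthogonal involutions of degree $12$. Qu\'eguiner-Mathieu
and Tignol \cite{QT} then turned the quadratic extension into a tensor
product decomposition of the algebra with involution. We consider the
half-spin representation in dimension $16$, where the open
orbit is lost and the stabilizer of a general spinor is finite.

Chernousov and Merkurjev \cite{CM} asked for which pairs $(n,m)$ every
$n$-dimensional form with trivial invariants contains an $m$-dimensional
subform of trivial discriminant. Passing to the orthogonal complement if
necessary, one may take $m$ even, with $0<m<n$. From their computation of
the essential dimension of spin groups in characteristic $0$, they deduced
that no pair with $n\geq15$ has this property, apart possibly from $(15,8)$
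and $(16,8)$; see \cite[Th.~4.2]{CM}. The computation was extended to
characteristic different from $2$ by Garibaldi and Guralnick \cite{GG}, and
Karpenko \cite{Ka} gave a characteristic-free proof of the result on
subforms in dimension $16$. The two exceptional pairs remained undecided, as
recalled in the introduction of \cite{QT}.

Our main result, Theorem~\ref{main.thm}, excludes both of them. In dimension
$16$, it says that the form
\[
  \qform{a_1,\ldots,a_{15},\,a_1\cdots a_{15}},
\]
taken over the generic splitting field of its Clifford invariant, is not an
orthogonal sum of two nonzero forms in $I^2$, and does not become one over
any extension of odd degree. The proof makes no use of essential dimension
and covers all $n\geq15$, so it also gives a new proof for the pairs treated
in \cite{CM}.

The half-spin representation enters twice. A general spinor determines $270$
oriented $8$-dimensional subspaces, which fall into $135$ pairs of orthogonal
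complements. Since $135$ is odd, we obtain a description of
$16$-dimensional forms as transfers, up to extensions of odd degree
(Theorem~\ref{transfer.thm}). For the main result, we show that the degree of
any zero-cycle on the variety of oriented subspaces is accounted for,
modulo $2$, by the top Chern class of a bundle of spinors. The pairing of
complements then forces this degree to be even. As applications, we
determine the dimensions in which every form in $I^3$ decomposes
(Corollary~\ref{smallest.cor}), and we exhibit spin groups all of whose
rational involutions are central (Corollary~\ref{inv.cor}).

The tools we combine are known. The stabilizer of a general spinor in
dimension $16$ is determined in \cite{GG}. Degrees are computed with a
localization formula of Atiyah--Bott type, for which see \cite{EG2} in the
case of tori and \cite{Ha1} for diagonalizable groups. The relation between
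points of odd degree and equivariant Chow groups is also used in \cite{Ha2}.
Subgroups of spin groups attached to doubly even codes go back to Wood
\cite{Wood} and were applied to torsors by Reichstein and Youssin \cite{RY}.
The invariance argument in Proposition~\ref{cancel.prop} is modelled on
Quillen's computation of the cohomology of extra-special groups \cite{Qu}.
\medbreak

All fields in this paper have characteristic different from $2$, and all
quadratic forms are nondegenerate. Our reference for quadratic forms is
\cite{Lam}. The discriminant of an $n$-dimensional form $q$ is the square
class of $(-1)^{n(n-1)/2}\det q$. We say that $q$ has \emph{trivial
invariants} if its discriminant is trivial and the simple components of its
even Clifford algebra $C_0(q)$ are split. We call $q$ \emph{decomposable} if
it has a subform of trivial discriminant and of even dimension $m$, with
$0<m<n$. Thus a form in $I^2F$ is decomposable exactly when it is an
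orthogonal sum of two nonzero forms in $I^2F$.

Let $(V,q)$ be a quadratic space of dimension $n$ over $F$, and let $0<m<n$.
We also write $q$ for the induced form on $\bigwedge^mV$, whose value on the
exterior product of pairwise orthogonal vectors $v_1,\ldots,v_m$ is
$q(v_1)\cdots q(v_m)$. Consider the projective variety
\[
  X_m(q)=\bigl\{[\xi:t]\in\mathbb P\bigl(\textstyle\bigwedge^mV\oplus F\bigr)
  \mid \xi \text{ is an exterior product of $m$ vectors, } q(\xi)=t^2\bigr\}
\]
and its open subset $Y_m(q)$ defined by $t\neq0$. Setting $t=1$, we view the
points of $Y_m(q)$ as $m$-vectors. They correspond to nondegenerate
$m$-dimensional subspaces together with one of their two orientations. The
variety $Y_m(q)$ is an \'etale double cover of an open subset of the
Grassmannian, and is homogeneous under $\SO(q)$ by Witt's theorem. It is
therefore smooth and geometrically irreducible, of dimension $m(n-m)$. It has
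an $F$-point if and only if $q$ has an $m$-dimensional subform of
determinant $1$.

\section{Decomposability}
\label{dec.sec}

In this section, $q$ is a $16$-dimensional form with trivial invariants over
$F$, and $Y=Y_8(q)$. Let $S$ be a simple $C_0(q)$-module. It is a half-spin
representation of $\Spin(q)$, of dimension $128$ over $F$. Its kernel is
$\{1,\omega\}$, where $\omega$ is a central element acting as $-1$ on $V$. We
write $\HSpin(q)=\Spin(q)/\{1,\omega\}$.

Over an algebraic closure of $F$, let $u_1,\ldots,u_8$ be an orthonormal
basis of a subspace $U$. The product $g=u_1\cdots u_8$ in the Clifford
algebra is an element of order $2$ in $\Spin(q)$, which acts as $-1$ on $U$
and as $1$ on $U^\perp$. The canonical map
$u_1\wedge\cdots\wedge u_8\mapsto g$ is defined over $F$. It identifies $Y$
with the set of elements of $\Spin(q)$ whose image in $\SO(q)$ is an
involution with two eigenspaces of dimension $8$. The action of $\Spin(q)$ on
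$Y$ becomes conjugation, and there are two involutions of $Y$ without fixed
points that commute with it:
\begin{itemize}
\item $g\mapsto-g$, which reverses the orientation of $U$;
\item $g\mapsto\omega g$, which replaces $U$ by $U^\perp$.
\end{itemize}

We first count the points of $Y$ that fix a general spinor. The description
of the stabilizer is that of \cite{GG}; we recall the argument because we
need to know how its elements act on $V$.

\begin{prop}
\label{count.prop}
Assume $F$ is algebraically closed. For every $s$ in a dense open subset of
$S$, the stabilizer of $s$ in $\HSpin(q)$ is finite and \'etale, and exactly
$270$ points $g\in Y$ satisfy $gs=s$. They form $135$ pairs $\{g,\omega g\}$.
\end{prop}

\begin{proof}
Let $G$ be a simple group of type $E_8$ with Lie algebra $\mathfrak g$, let
$T$ be a maximal torus with Lie algebra $\mathfrak t$, and let $\theta$ be an
automorphism of order $2$ of $G$ that acts on $T$ by inversion. We use the
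standard fact that $G^\theta\simeq\HSpin(q)$, and that the $(-1)$-eigenspace
of $\theta$ in $\mathfrak g$ is then the module $S$ (see \cite{GG}). If
$x_\alpha$ denotes a root vector, the elements $x_\alpha+\theta(x_\alpha)$
for $\alpha>0$ form a basis of $\mathfrak g^\theta$, and $S$ is spanned by
$\mathfrak t$ and the elements $x_\alpha-\theta(x_\alpha)$.

As the characteristic is not $2$, the Weyl group acts faithfully on
$\mathfrak t$. For general $t\in\mathfrak t$, no root vanishes at $t$ and the
stabilizer of $t$ in the Weyl group is trivial. The centralizer of $t$ in $G$
is then $T$, so its stabilizer in $G^\theta$ is the \'etale group $T[2]$.
Moreover $S=\mathfrak t\oplus[\mathfrak g^\theta,t]$, so the conjugates of
these elements $t$ contain a dense open subset of $S$. It remains to count
the elements of $T[2]$ whose preimages in $\Spin(q)$ lie in $Y$.

The group $T[2]$ is the $E_8$ lattice modulo $2$. Of its nontrivial elements,
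$120$ are classes of roots and $135$ are classes of vectors of square
length $4$. The dimension of the fixed space of $h\in T[2]$ in
$\mathfrak g^\theta$ is the number of positive roots $\alpha$ with
$\alpha(h)=1$. This is $64$ for the first kind and $56$ for the second.

Now lift $h$ to $\Spin(q)$ and let $\bar g$ be the image of this lift in
$\SO(q)$, so that $\bar g^2=\pm1$. If $\bar g^2=-1$, the fixed space in
$\mathfrak g^\theta=\mathfrak{so}(q)$ is $\mathfrak{gl}_8$, of
dimension $64$. If $\bar g^2=1$, with eigenspaces of dimensions $8\pm a$, the
fixed space has dimension $56+a^2$. Hence the two lifts of $h$ lie in $Y$ if
and only if the dimension is $56$, which happens for exactly $135$
elements $h$.
\end{proof}

For a quadratic \'etale $F$-algebra $L$ and a quadratic form $\psi$ over $L$,
the \emph{transfer} of $\psi$ is the form $\Tr_{L/F}\circ\psi$ over $F$. When
$L=F\times F$, it is the orthogonal sum of the two components of $\psi$.

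\begin{thm}
\label{transfer.thm}
Let $q$ be a $16$-dimensional form in $I^3F$. There are a field extension
$F'/F$ of odd degree at most $135$, a quadratic \'etale $F'$-algebra $L$, and
an $8$-dimensional form $\psi$ of trivial discriminant over $L$, such that
$q_{F'}$ is isometric to the transfer of $\psi$.
\end{thm}

\begin{proof}
If $F$ is finite, then $q$ is hyperbolic and we take $F'=F$ and
$L=F\times F$. Otherwise, choose $s\in S$ which lies, over an algebraic
closure, in the open set of Proposition~\ref{count.prop}. Its stabilizer is
\'etale, so the $270$ points are defined over a separable closure of $F$. The
absolute Galois group permutes the $135$ pairs, and has an orbit of odd
cardinality. Let $\{g,\omega g\}$ be a pair in this orbit and $F'$ its field
of definition. Let $U$ be the $(-1)$-eigenspace of $g$ on $V$.

If $g$ is defined over $F'$, then $U$ and $U^\perp$ are defined over $F'$ and
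carry forms of determinant $1$. The theorem then holds with $L=F'\times F'$.

Otherwise, $g$ is defined over a quadratic extension $L$ of $F'$, and its
conjugate is $\omega g$. Then $U\subset V_L$, the restriction $\psi$ of $q_L$
to $U$ has determinant $1$, and the conjugate of $U$ is $U^\perp$. The map
$u\mapsto u+\bar u$ is an $F'$-linear bijection $U\to V_{F'}$, and
$q(u+\bar u)=\Tr_{L/F'}\psi(u)$.
\end{proof}

\begin{rem}
We do not know whether one can always take $F'=F$. The next section shows
that one cannot always take $L$ split, even if $F'$ is allowed to have
arbitrary odd degree.
\end{rem}

\section{Indecomposability}

Fix a field $k$ and an integer $n\geq3$. Let $a_1,\ldots,a_{n-1}$ be
indeterminates over $k$, and put $a_n=(-1)^{n(n-1)/2}a_1\cdots a_{n-1}$. The
form
\[
  \varphi=\qform{a_1,\ldots,a_n}\qquad\text{over}\quad
  F_0=k(a_1,\ldots,a_{n-1})
\]
has trivial discriminant. Let $B$ be a simple component of $C_0(\varphi)$;
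for even $n$, the two components are Brauer-equivalent. We denote by $F_n$
the function field of the Severi--Brauer variety of $B$, and by $\varphi_n$
the form $\varphi$ extended to $F_n$. This form has trivial invariants, and
we shall prove that it is indecomposable for $n\geq15$.

We repeatedly use the following remark. If $F'/F$ has odd degree and $K/F$
is any field extension, then $F'\otimes_FK$ has a residue field of odd degree
over $K$. In particular, if $\varphi_n$ decomposes over an extension of odd
degree, the same is true after replacing $k$ by its algebraic closure.
\emph{Until the end of the proof of Theorem~\ref{main.thm}, we assume that
$k$ is algebraically closed.} The signs in the definitions of $a_n$ and of
the discriminant can then be dropped.

Let $V=k^n$, with the form $q_0$ for which the standard basis
$e_1,\ldots,e_n$ is orthonormal. We identify subsets of $\{1,\ldots,n\}$ with
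vectors in $\ft^n$. Thus $|I|$ is the weight of $I$, the scalar product
$I\cdot J$ is $|I\cap J|$ modulo $2$, and $\one$ is the whole set. Let $e_I$
be the product in the Clifford algebra of the $e_i$ with $i\in I$, in
increasing order, and let $\xi_I$ be their exterior product. We work with the
finite group
\[
  \Gamma=\{\pm e_I\mid |I|\text{ even}\}\subset\Spin(q_0).
\]
For $I$ and $J$ of even weight,
\begin{equation}
  \label{eq:rel}
  e_Ie_J=(-1)^{I\cdot J}e_Je_I\qquad\text{and}\qquad e_I^2=(-1)^{|I|/2}.
\end{equation}
The element $\pm e_I$ acts on $V$ by changing the signs of the $e_i$ with
$i\in I$. Fix an even integer $m$ with $0<m<n$, and put
\[
  X=X_m(q_0),\qquad Y=Y_m(q_0),\qquad d=\dim Y=m(n-m).
\]

For a finite group $H$ acting on a quasi-projective $k$-scheme $Z$, we write
$\Ch^H_*(Z)$ for the equivariant Chow groups of \cite{To} and \cite{EG1},
taken modulo $2$. When $Z$ is smooth, we also grade them by codimension and
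write $\Ch_H^*(Z)$. We use their basic properties from these references:
proper push-forward, pull-back, restriction to subgroups, Chern classes,
homotopy invariance, the localization sequence and the self-intersection
formula. The structure morphism of $X$ is denoted by $\pi$.

\begin{prop}
\label{class.prop}
Suppose that $\varphi_n$ has an $m$-dimensional subform of trivial
discriminant over some extension of $F_n$ of odd degree. Then there is a
class $\alpha\in\Ch_0^\Gamma(X)$ such that $\pi_*(\alpha)=1$ in
$\Ch_0^\Gamma(\Spec k)=\ft$.
\end{prop}

\begin{proof}
Let $S$ be a simple $C_0(q_0)$-module, and let $W=k^{n-1}\oplus S$. Denote by
$t_1,\ldots,t_{n-1}$ the coordinates on the first summand, and put
$t_n=t_1\cdots t_{n-1}$. Let $\Gamma$ act on $S$ by multiplication, and let
$\pm e_I$ change the sign of $t_i$, for $i<n$, exactly when $i\in I$. Since
$|I|$ is even, $t_n$ obeys the same rule. The representation $W$ is faithful.
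Hence $K=k(W)$ is a Galois extension of $E=K^\Gamma$ with group $\Gamma$. We
embed $F_0$ in $E$ by $a_i\mapsto t_i^2$.

The vectors $t_ie_i$ form an orthogonal basis of the $E$-vector space
$(V\otimes K)^\Gamma$. So the form obtained from $q_0$ by Galois descent is
$\varphi_E$, and the variety obtained from $X$ is $X_m(\varphi)_E$. The
algebra $C_0(\varphi_E)$ acts on $(S\otimes K)^\Gamma$, whose dimension over
$E$ is $\dim S=\deg B$. Therefore $B_E$ is split, and $F_n$ embeds over $F_0$
in a purely transcendental extension of $E$.

By hypothesis, $X_m(\varphi)$ has a point of odd degree over $F_n$, hence
also over this purely transcendental extension. As $X_m(\varphi)$ is
projective, specialization yields a zero-cycle of odd degree on
$X_m(\varphi)_E$. Extending scalars to $K$, we get a $\Gamma$-invariant
zero-cycle of odd degree on $X_K$. Its closure in $X\times W$ is a
$\Gamma$-invariant cycle of dimension $\dim W$, whose push-forward to $W$ is
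an odd multiple of $[W]$. We take for $\alpha$ the class that corresponds to
it under the isomorphism
$\Ch_0^\Gamma(X)\simeq\Ch^\Gamma_{\dim W}(X\times W)$.
\end{proof}

We shall compute $\pi_*(\alpha)$ at the fixed points of an abelian subgroup
of $\Gamma$. A subspace $C\subset\ft^n$ is a \emph{doubly even code} if the
weight of each of its elements is divisible by $4$; then $C\subset C^\perp$.
Every $I\in\ft^n$ defines a linear form $\lambda_I\in C^*$, by
$\lambda_I(J)=I\cdot J$. We write $\chi_i=\lambda_{\{i\}}$ for the coordinate
forms, and call $C$ \emph{separating} if $\chi_1,\ldots,\chi_n$ are pairwise
distinct.

Fix a doubly even separating code $C$ of dimension $r$. By \eqref{eq:rel},
\[
  A=\{\pm e_I\mid I\in C\}
\]
is an elementary abelian normal subgroup of $\Gamma$. The ring
$R=\Ch_A^*(\Spec k)$ is the symmetric algebra over $\ft$ of the character
group of $A$, each character being identified with its first Chern class
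\cite{To}. The characters that are trivial on $-1$ form the subspace $C^*$.
Choosing a character $z$ that is nontrivial on $-1$, we have
\[
  R=R_0[z],\qquad\text{where $R_0$ is the symmetric algebra of $C^*$.}
\]
By \eqref{eq:rel} again, conjugation by $e_I\in\Gamma$ acts on $R$ as
follows:
\begin{equation}
  \label{eq:conj}
  e_I \text{ fixes $R_0$ and maps $z$ to $z+\lambda_I$.}
\end{equation}

The group $A$ acts on the lines $ke_i$ through the distinct characters
$\chi_i$. Every $A$-stable subspace of $V$ is therefore a coordinate
subspace, and in particular is nondegenerate. It follows that the fixed
points of $A$ on $X$ all lie in $Y$. They are the points
\[
  y=\pm\xi_J\qquad\text{with $J\in C^\perp$ and $|J|=m$.}
\]
The tangent space at $y$ is $\Hom(U,U^\perp)$, where $U$ is spanned by the
$e_i$ with $i\in J$. Its top Chern class is
\begin{equation}
  \label{eq:euler}
  \varepsilon(y)=\prod_{i\in J,\ j\notin J}(\chi_i+\chi_j)\in R_0,
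\end{equation}
which is nonzero. For a $\Gamma$-equivariant or $A$-equivariant class $\beta$
on $Y$, we denote by $\beta_y\in R$ the $A$-equivariant pull-back of $\beta$
to $y$, and we set
\[
  \Sigma(\beta)=\sum_{y\in Y^A}\frac{\beta_y}{\varepsilon(y)}
\]
in the field of fractions of $R$. The variety $X$ may be singular, so we
include a proof of the localization formula in the form we need.

\begin{prop}
\label{loc.prop}
For every $\alpha\in\Ch^A_0(X)$, we have $\pi_*(\alpha)=\Sigma(\alpha|_Y)$.
\end{prop}

\begin{proof}
We first show by noetherian induction that if $Z$ is a reduced
quasi-projective $A$-scheme without fixed points, then $\Ch^A_*(Z)$ is
annihilated by a nonzero element of $R$. If $Z$ is not empty, it has a
nonempty $A$-stable affine open subset $Z_0$. Since $A$ acts nontrivially on
$Z_0$, there is a nonzero $f\in k[Z_0]$ on which $A$ acts through a
nontrivial character $\chi$. On the open subset $Z_1\subset Z_0$ where
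$f\neq0$, the function $f$ trivializes the equivariant line bundle defined by
$\chi$. Hence $\chi$ annihilates $\Ch^A_*(Z_1)$. The claim follows from the
induction hypothesis and the exact sequence
\[
  \Ch^A_*(Z\setminus Z_1)\to\Ch^A_*(Z)\to\Ch^A_*(Z_1)\to0.
\]

Apply this to the complement of the fixed points in $X$. We obtain a nonzero
$\rho\in R$ and elements $b_y\in R$ such that
\[
  \rho\,\alpha=\sum_{y\in Y^A}(i_y)_*(b_y),
\]
where $i_y$ is the inclusion of $y$. Pushing forward gives
$\rho\,\pi_*(\alpha)=\sum b_y$. Restricting to $Y$ and pulling back to $y$
gives $\rho\,(\alpha|_Y)_y=b_y\,\varepsilon(y)$, by the self-intersection
formula. The proposition follows on dividing by $\rho$.
\end{proof}

The classes provided by Proposition~\ref{class.prop} are equivariant under
the whole group $\Gamma$, and this restricts their values at the fixed
points. For $J\in\ft^n$, let
\[
  N_J=\{\lambda_I\mid |I|\text{ even and }I\cdot J=0\}\subset C^*.
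\]
This is the annihilator of $C\cap\{0,J,J+\one,\one\}$. Therefore
\begin{equation}
  \label{eq:NJ}
  |N_J|\geq2^{r-2},\qquad\text{and}\qquad
  |N_J|\geq2^{r-1}\quad\text{if $\one\notin C$.}
\end{equation}

\begin{prop}
\label{cancel.prop}
Let $\beta\in\Ch^d_\Gamma(Y)$. Suppose that for each fixed point
$y=\pm\xi_J$, the polynomial $\beta_y\in R_0[z]$ has degree less than $|N_J|$
in $z$. Then $\Sigma(\beta)=0$.
\end{prop}

\begin{proof}
We begin with the relation
\begin{equation}
  \label{eq:equiv}
  \beta_{\gamma y}=\gamma(\beta_y)\qquad
  \text{for $\gamma\in\Gamma$ and $y\in Y^A$.}
\end{equation}
To see it, compute the equivariant Chow groups with an open subset $P$ of a
representation of $\Gamma$, such that $\Gamma$ acts freely on $P$ and the
complement of $P$ has codimension greater than $d$. As $A$ is normal,
$\Gamma$ acts on $(Y\times P)/A$ and on $P/A$. The action induced on $R$ is
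conjugation. The restriction of $\beta$ to $A$ is pulled back from
$(Y\times P)/\Gamma$, so it is $\Gamma$-invariant. Finally, $\gamma$ carries
the section of $(Y\times P)/A\to P/A$ defined by $y$ to the section defined
by $\gamma y$. This proves \eqref{eq:equiv}.

Let $y=\pm\xi_J$ be a fixed point. For $I$ of even weight, we have
$e_Iy=(-1)^{I\cdot J}y$. If $I\cdot J=0$, then \eqref{eq:equiv} and
\eqref{eq:conj} show that $\beta_y(z+\lambda_I)=\beta_y(z)$. Hence the
polynomial $\beta_y(z)-\beta_y(0)$ vanishes at the $|N_J|$ elements of $N_J$
in the domain $R_0$. By the hypothesis on its degree, it is zero. Thus
$\beta_y\in R_0$.

Now take $I=\{i,j\}$ with $i\in J$ and $j\notin J$. Then $e_Iy=-y$, and since
$e_I$ fixes $R_0$, we get $\beta_{-y}=\beta_y$. We also have
$\varepsilon(-y)=\varepsilon(y)$ by \eqref{eq:euler}. The terms of
$\Sigma(\beta)$ for $y$ and $-y$ are equal, so they cancel modulo $2$.
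\end{proof}

\begin{ex}
\label{codes.ex}
We list the codes to which these results will be applied.

Let $h_7$ be the code of linear functions on $\ft^3$, evaluated at the seven
nonzero points, and let $h_8$ be the code of affine functions on $\ft^3$.
They are doubly even, of dimensions $3$ and $4$.

To define a code $c_{18}$ of length $18$, divide the coordinates into three
blocks of six. Take as generators the words $111100$ and $001111$ in each
block, together with $(a,c,b)$ and $(c,b,a)$, where
\[
  a=101010,\qquad b=110000,\qquad c=011010.
\]
These eight words are linearly independent and pairwise orthogonal, and have
weight $4$ or $8$. So $c_{18}$ is doubly even of dimension $8$. The first six
words separate the nine pairs of consecutive coordinates from one another,
and the last two separate the coordinates within each pair.

The extended binary Golay code is self-dual of length $24$, with weights
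$0$, $8$, $12$, $16$, $24$; see \cite{MS}. Any seven of its coordinate forms
are thus linearly independent. For $n=20$, $21$, $22$, let $g_n$ consist of
the Golay words that vanish at the last $24-n$ places, with these places
deleted. It is doubly even of dimension $n-12$, and does not contain $\one$.

In each of these codes, the coordinate forms are nonzero and pairwise
distinct. Direct sums of such codes are therefore separating, and they remain
so if one coordinate that is identically zero is added. Writing $0_1$ for
such a coordinate, we obtain the following doubly even separating codes.
\[
\begin{array}{c|cccccccc}
n&15&16&17&18&19&20&21&22\\ \hline
C&h_7\oplus h_8&h_8^{\oplus2}&h_8^{\oplus2}\oplus0_1&c_{18}
 &c_{18}\oplus0_1&g_{20}&g_{21}&g_{22}\\
r&7&8&8&8&8&8&9&10\\
\lfloor n^2/4\rfloor&56&64&72&81&90&100&110&121
\end{array}
\]
Except for $n=16$, none of them contains $\one$. For $n\geq23$, we add copies
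of $h_8$ to the code in the table whose length is congruent to $n$
modulo $8$. The resulting code has dimension $r\geq(n-4)/2$.
\end{ex}

\begin{thm}
\label{main.thm}
Let $k$ be any field of characteristic different from $2$, and let $n\geq15$.
For every field extension $F'/F_n$ of odd degree, the form $\varphi_n$ is
indecomposable over $F'$. In particular, $\varphi_{15}$ and $\varphi_{16}$
have no $8$-dimensional subform of trivial discriminant.
\end{thm}

\begin{proof}
As noted above, we may assume $k$ algebraically closed. Suppose that
$\varphi_n$ has a subform of even dimension $m$ and trivial discriminant over
$F'$, with $0<m<n$. Let $\alpha$ be the class given by
Proposition~\ref{class.prop}, let $\beta=\alpha|_Y\in\Ch^d_\Gamma(Y)$, and
let $C$ be the code of length $n$ from Example~\ref{codes.ex}. Restricting
$\alpha$ to $A$ and applying Proposition~\ref{loc.prop}, we find
\[
  \Sigma(\beta)=1.
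\]
We show that, on the contrary, $\Sigma(\beta)=0$. Note that each $\beta_y$ is
homogeneous of degree $d$, and that $d\leq\lfloor n^2/4\rfloor$.

Suppose first $n\neq16$. If $n\leq22$, the table and \eqref{eq:NJ} give
$|N_J|\geq2^{r-1}>d$ for every $J$. If $n\geq23$, then
$|N_J|\geq2^{(n-8)/2}>n^2/4\geq d$. In both cases
Proposition~\ref{cancel.prop} yields $\Sigma(\beta)=0$. The same argument
applies if $n=16$ and $m\neq8$, since then $|N_J|\geq64>d$.

There remains the case $n=16$, $m=8$, in which $|N_J|\geq64=d$. Here the
hypothesis of Proposition~\ref{cancel.prop} can only fail because of the term
$z^{64}$ in $\beta_y$. We claim that its coefficient $c\in\ft$ does not
depend on $y$. Indeed, this term is the image of $\beta_y$ under restriction
from $A$ to the subgroup $\{\pm1\}$. That subgroup acts trivially on $Y$, so
\[
  \Ch^*_{\{\pm1\}}(Y)=\Ch^*(Y)[z].
\]
Pull-back to a point kills $\Ch^i(Y)$ for $i>0$, and $\Ch^0(Y)=\ft$ because
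$Y$ is irreducible. The claim follows.

We remove this term by means of the half-spin representation $S$. As in
Section~\ref{dec.sec}, view the points of $Y$ as elements $g$ of order $2$ in
$\Spin(q_0)$. The fixed spaces
\[
  \mathcal S_g=\{s\in S\mid gs=s\}
\]
form a $\Gamma$-equivariant vector bundle $\mathcal S$ on $Y$, namely the
image of the idempotent $(1+g)/2$. Its rank is $64$, since $Y$ is irreducible
and $S=\mathcal S_g\oplus\mathcal S_{-g}$. Let
$\zeta\in\Ch^{64}_\Gamma(Y)$ be its top Chern class. The element
$-1\in\Gamma$ acts by $-1$ on the fibres, so each $\zeta_y$ is a product of
$64$ factors of the form $z+\lambda$ with $\lambda\in C^*$. The coefficient
of $z^{64}$ in $\zeta_y$ is thus $1$. Proposition~\ref{cancel.prop} now
applies to $\beta+c\zeta$, and gives
\[
  \Sigma(\beta)=c\,\Sigma(\zeta).
\]

Finally, the involution $g\mapsto\omega g$ of $Y$ has no fixed point and
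commutes with $\Gamma$. It therefore divides $Y^A$ into pairs
$\{y,\omega y\}$ with $\varepsilon(\omega y)=\varepsilon(y)$. Since $\omega$
acts trivially on $S$, we have $\mathcal S_{\omega y}=\mathcal S_y$, whence
$\zeta_{\omega y}=\zeta_y$. The terms of $\Sigma(\zeta)$ cancel in pairs. So
$\Sigma(\beta)=0$, which is the desired contradiction.
\end{proof}

\begin{rem}
For $(n,m)=(16,8)$, the code $h_8^{\oplus2}$ has $198$ words of weight $8$,
so $A$ has $396$ fixed points on $Y$. The obstruction is therefore not the
absence of fixed points, on which the method of \cite{RY} relies. The last
step of the proof is the counterpart of Proposition~\ref{count.prop}: a
general spinor $s$ defines a section $g\mapsto(s+gs)/2$ of $\mathcal S$,
whose zeros are the $270$ points $g$ such that $-g$ fixes $s$.
\end{rem}

\section{Applications}

\subsection{The smallest indecomposable forms in $I^3$}

Together with the results of Pfister and Rost, Theorem~\ref{main.thm} shows
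that, apart from the hyperbolic plane, indecomposable forms in $I^3$ first
appear in dimension $16$.

\begin{cor}
\label{smallest.cor}
Let $k$ be a field of characteristic different from $2$, and let $n\geq4$ be
even. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] for every field $F\supset k$, every $n$-dimensional form in $I^3F$
is an orthogonal sum of two nonzero forms in $I^2F$;
\item[(b)] $n\leq14$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{main.thm} shows that (a) implies (b). Conversely, let $q\in I^3F$
have dimension $n\leq14$. If $q$ is isotropic, it contains a hyperbolic
plane. If it is anisotropic, then $n=8$, $12$ or $14$ by \cite{Pfister}.

In the first two cases, $q\simeq\qform{1,-\delta}\otimes\tau$ for some
$\delta\in F^\times$ and some form $\tau$, again by \cite{Pfister}. The
product of $\qform{1,-\delta}$ and a binary subform of $\tau$ has trivial
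discriminant.

If $n=14$, Rost's theorem (\cite{Rost}, see also \cite{HT}) states that $q$
is similar to the transfer of $\qform{\sqrt\delta}\otimes\eta'$, where
$\eta'$ is the pure subform of a $3$-fold Pfister form over a quadratic
\'etale algebra $F[\sqrt\delta]$. The form $\eta'$ has a $3$-dimensional
subform $\eta_0$ of determinant $1$. The transfer of
$\qform{\sqrt\delta}\otimes\eta_0$ has dimension $6$ and determinant
$-\delta\cdot\delta^3$, hence trivial discriminant.
\end{proof}

In dimension $14$, then, the transfer contains a smaller transfer of trivial
discriminant. This fails for the transfers in Theorem~\ref{transfer.thm}.

\begin{ex}
Apply Theorem~\ref{transfer.thm} to $\varphi_{16}$. We obtain an extension
$F'$ of $F_{16}$ of odd degree, a quadratic \'etale $F'$-algebra $L$, and an
$8$-dimensional form $\psi$ of trivial discriminant over $L$ whose transfer
lies in $I^3F'$. By Theorem~\ref{main.thm}, $L$ is a field. Moreover, $\psi$
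has no $4$-dimensional subform with determinant in $F'^\times L^{\times2}$,
because the transfer of such a subform would have dimension $8$ and
determinant $1$.
\end{ex}

\subsection{Involutions in spin groups}

Subforms of trivial discriminant account for the noncentral elements of
order $2$ in a spin group. Theorem~\ref{main.thm} can therefore be expressed
in terms of torsors. As in \cite{GOY}, a subgroup $H$ of an algebraic group
$G$ over $k$ is called \emph{$2$-surjective} if every $G$-torsor over a field
containing $k$ admits a reduction of structure group to $H$ after an
extension of odd degree.

\begin{cor}
\label{inv.cor}
Let $n\geq15$.
\begin{enumerate}
\item[(i)] For every extension $F'/F_n$ of odd degree, every element of
order $2$ in $\Spin(\varphi_n)(F')$ is central.
\item[(ii)] In the split group $\Spin_n$ over $k$, the centralizer of a
noncentral element of order $2$ of $\Spin_n(k)$ is not $2$-surjective.
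\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $g$ be noncentral of order $2$. Its image in $\SO(\varphi_n)$ is an
involution whose $(-1)$-eigenspace $U$ has even dimension $m$, with $0<m<n$.
If $u_1,\ldots,u_m$ is an orthogonal basis of $U$, then $g=bu_1\cdots u_m$
for some $b\in F'^\times$, and
\[
  1=g^2=(-1)^{m(m-1)/2}\,b^2\,\varphi_n(u_1)\cdots\varphi_n(u_m).
\]
So the restriction of $\varphi_n$ to $U$ has trivial discriminant, which
contradicts Theorem~\ref{main.thm}.

(ii) Since $\varphi_n$ has trivial invariants, it comes from a
$\Spin_n$-torsor over $F_n$. Suppose that this torsor reduces, over an
extension $F'$ of odd degree, to the centralizer of a noncentral element $g$
of order $2$. Then $g$ is fixed by the twisting cocycle. It defines a
noncentral element of order $2$ in $\Spin(\varphi_n)(F')$, contrary to (i).
\end{proof}

The half-spin group behaves differently. The pair $\{g,\omega g\}$ in the
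proof of Theorem~\ref{transfer.thm} is a noncentral element of order $2$ in
$\HSpin(q)(F')$. For $q=\varphi_{16}$, it does not lift to $\Spin(q)$ over
any further extension of odd degree.

\begin{thebibliography}{99}

\bibitem{CM}
V.~Chernousov and A.~Merkurjev, \emph{Essential dimension of spinor and
Clifford groups}, Algebra Number Theory \textbf{8} (2014), 457--472.

\bibitem{EG1}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent.
Math. \textbf{131} (1998), 595--634.

\bibitem{EG2}
D.~Edidin and W.~Graham, \emph{Localization in equivariant intersection
theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998),
619--636.

\bibitem{Ga}
S.~Garibaldi, \emph{Cohomological invariants: exceptional groups and spin
groups}, Mem. Amer. Math. Soc. \textbf{200} (2009), no.~937.

\bibitem{GG}
S.~Garibaldi and R.~M. Guralnick, \emph{Spinors and essential dimension},
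Compos. Math. \textbf{153} (2017), 535--556.

\bibitem{GaQ}
S.~Garibaldi and A.~Qu\'eguiner-Mathieu, \emph{Pfister's theorem for
orthogonal involutions of degree $12$}, Proc. Amer. Math. Soc. \textbf{137}
(2009), 1215--1222.

\bibitem{GOY}
S.~Gu, D.~Ofek and J.-K. Yu, \emph{Essential $p$-dimension of split simple
algebraic groups}, arXiv:2612.07539.

\bibitem{Ha1}
O.~Haution, \emph{Dimension of fixed loci of diagonalizable groups via
algebraic cobordism}, arXiv:2602.17451.

\bibitem{Ha2}
O.~Haution, \emph{Essential $p$-dimension and Chern numbers},
arXiv:2608.08877.

\bibitem{HT}
D.~W. Hoffmann and J.-P. Tignol, \emph{On $14$-dimensional quadratic forms in
$I^3$, $8$-dimensional forms in $I^2$, and the common value property}, Doc.
Math. \textbf{3} (1998), 189--214.

\bibitem{Ka}
N.~A. Karpenko, \emph{Around $16$-dimensional quadratic forms in $I^3_q$},
Math. Z. \textbf{285} (2017), 433--444.

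\bibitem{Lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud.
Math. 67, Amer. Math. Soc., 2005.

\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The theory of error-correcting
codes}, North-Holland, 1977.

\bibitem{Pfister}
A.~Pfister, \emph{Quadratische Formen in beliebigen K\"orpern}, Invent. Math.
\textbf{1} (1966), 116--132.

\bibitem{QT}
A.~Qu\'eguiner-Mathieu and J.-P. Tignol, \emph{Decomposability of orthogonal
involutions in degree $12$}, Pacific J. Math. \textbf{304} (2020), 169--180.

\bibitem{Qu}
D.~Quillen, \emph{The mod $2$ cohomology rings of extra-special $2$-groups
and the spinor groups}, Math. Ann. \textbf{194} (1971), 197--212.

\bibitem{RY}
Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups
and a resolution theorem for $G$-varieties}, Canad. J. Math. \textbf{52}
(2000), 1018--1056.

\bibitem{Rost}
M.~Rost, \emph{On $14$-dimensional quadratic forms, their spinors, and the
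difference of two octonion algebras}, preprint, 1999.

\bibitem{To}
B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory
(Seattle, 1997), Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999,
249--281.

\bibitem{Wood}
J.~A. Wood, \emph{Spinor groups and algebraic coding theory}, J. Combin.
Theory Ser. A \textbf{51} (1989), 277--313.

\end{thebibliography}

\end{document}
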